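\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ed{\mathrm{d}}
\def\I{\mathcal I}
\def\L{\mathcal L}
\def\lbb{[\![}
\def\rbb{]\!]}
\def\bt{\bar\theta}

\title[B\"acklund Transformations of Euler-Lagrange Systems]{Special and Non-special B\"acklund Transformations of Hyperbolic Euler-Lagrange Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Hu found obstructions to the existence of a rank-$1$ B\"acklund transformation between two hyperbolic Euler-Lagrange systems, assuming that the transformation is \emph{special}. We prove that this assumption holds automatically unless both systems are linear, and we describe the exceptions. Conversely, a special transformation always takes an Euler-Lagrange system to another one. We also give normal forms for the special transformations of Types I and IIa, and answer the five questions that Hu left open.
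\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The B\"acklund problem asks which pairs of PDEs have solutions that can be obtained from each other by integrating ODEs. We study it for hyperbolic Euler-Lagrange equations in the plane.

\subsection{Three Examples}
The following systems will serve as normal forms.

\vskip 1mm
{\bf 1.} Let $L(x,y,p,q)$ satisfy $L_{pp}L_{qq}-L_{pq}^2<0$. The system
\begin{equation}\label{Leg}
v_x=L_q(x,y,u_x,u_y),\qquad v_y=-L_p(x,y,u_x,u_y)
\end{equation}
relates the extremals of $L$ to those of a dual Lagrangian. This construction is classical (cf. \cite{Haar}). We call it a \emph{Legendre duality}.

\vskip 1mm
{\bf 2.} Let $a(x),b(y),\phi(x,y),\psi(x,y)$ satisfy $ab(a-b)\ne0$ and
\begin{equation}\label{phipsi}
b\,\psi_x=a\,\phi_x,\qquad a\,\psi_y=b\,\phi_y.
\end{equation}
Cross-differentiation shows that
\begin{equation}\label{Lin}
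v_x=a\,e^{\phi-\psi}u_x,\qquad v_y=b\,e^{\phi-\psi}u_y
\end{equation}
relates $u_{xy}+\phi_yu_x+\phi_xu_y=0$ to $v_{xy}+\psi_yv_x+\psi_xv_y=0$. In the unknowns $e^\phi u$ and $e^\psi v$, these equations become $z_{xy}=\lambda z$ and $z_{xy}=\bar\lambda z$, where
\begin{equation}\label{pot}
\lambda=\phi_{xy}+\phi_x\phi_y,\qquad \bar\lambda=\psi_{xy}+\psi_x\psi_y.
\end{equation}
The case $a=-b=1$, $\psi=-\phi$ is the Moutard transformation.

\vskip 1mm
{\bf 3.} Let $F=G=\sin$, or let each of $F,G$ be one of $\sinh$, $\cosh$, $\exp$, $1/\exp$. Then
\begin{equation}\label{Cl}
(u-v)_x=F(u+v),\qquad (u+v)_y=G(u-v)
\end{equation}
is one of the classical transformations among the sine-, sinh- and cosh-Gordon, Liouville and wave equations.

\subsection{Geometric Formulations}
All objects are smooth and all statements are local. We omit wedge and pull-back symbols, and write $\lbb\cdots\rbb$ for the span of a set of forms.

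A \emph{hyperbolic Monge-Amp\`ere system} $(M^5,\I)$ is generated by a contact form $\theta$ and two decomposable $2$-forms $\Omega_1,\Omega_2$ such that $\ed\theta=\Omega_1+\Omega_2$ modulo $\theta$. The form $\theta$ and the factors of $\Omega_i$ span the $i$-th \emph{characteristic system}. As in \cite{C02} and \cite[Section 3]{Hu19}, we use the following notion.

\begin{Def}
A \emph{rank-$1$ B\"acklund transformation} relating $(M,\I)$ and $(\bar M,\bar\I)$ is a $6$-manifold $N$ with submersions $\pi,\bar\pi$ onto $M,\bar M$ such that
\begin{enumerate}[\quad(1)]
\item $\bt$ is nonzero on the fibers of $\pi$, and $\theta$ is nonzero on those of $\bar\pi$;
\item $\lbb\ed\theta,\ed\bt\rbb=\lbb\Omega_1,\Omega_2\rbb=\lbb\bar\Omega_1,\bar\Omega_2\rbb$ on $D:=\ker\theta\cap\ker\bt$.
\end{enumerate}
\end{Def}

The lines $\lbb\theta\rbb$ and $\lbb\bt\rbb$ determine the rest of the structure, since the fibers are their Cauchy characteristics. After ordering the indices, we have on $D$
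\begin{equation}\label{ab}
\bar\Omega_1=a\,\Omega_1,\qquad \bar\Omega_2=b\,\Omega_2,\qquad k:=a/b\ne0,1.
\end{equation}
In the notation of \cite{Hu19}, $k^{\pm1}=\epsilon\mu^4$. The transformation is \emph{special} if $k=-1$, that is, if $\ed\theta\,\ed\bt$ vanishes on $D$. It is \emph{holonomic} if the two fiber directions span an integrable plane field.

\subsection{Obstructions and Existence}
Hu \cite{Hu19} calls an Euler-Lagrange system \emph{positive}, \emph{negative} or \emph{degenerate} according to the sign of an invariant $K$ (Section \ref{inv}). He divides special transformations into four types (Section \ref{special}) and proves the following. Type I relates a positive system to a negative one. Type III cannot relate two degenerate systems. Type IIa forces both systems into the form $z_{xy}=F(x,y,z,z_x,z_y)$. Type IIb forces each system to have a characteristic first integral. For non-special transformations with $k>0$, he shows that the two systems are both degenerate or both nondegenerate.

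Our main theorem removes the hypothesis of being special.

\begin{theorem}\label{A}
Let $N$ be a rank-$1$ B\"acklund transformation relating a hyperbolic Euler-Lagrange system $M$ to a hyperbolic Monge-Amp\`ere system $\bar M$.
\begin{enumerate}[\bf(A)]
\item If $N$ is special, then $\bar M$ is Euler-Lagrange. With suitable scalings, the two Poincar\'e-Cartan forms satisfy $\bar\Pi-\Pi=\ed(\theta\bt)$.
\item If $\bar M$ is Euler-Lagrange, then near each point of an open dense subset of $N$, either $N$ is special, or both systems are the wave equation, or $N$ is equivalent to \eqref{Lin}.
\end{enumerate}
In particular, if no open subset of $M$ is equivalent to an equation $z_{xy}=\lambda(x,y)z$, then $\bar M$ is Euler-Lagrange if and only if $N$ is special.
\end{theorem}

Thus a non-special transformation between Euler-Lagrange systems never involves a positive or a negative one. The next theorem sharpens the results of \cite{Hu19} for each special type.

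\begin{theorem}\label{B}
Let $N$ be a special rank-$1$ B\"acklund transformation relating two hyperbolic Euler-Lagrange systems. Near each point of an open dense subset of $N$, either both systems are the wave equation, or the following holds according to the type.
\begin{enumerate}[\quad]
\item[{\bf I.}] $N$ is a Legendre duality in which $L_{pp}L_{qq}-L_{pq}^2$ depends only on $x,y$.
\item[{\bf IIa.}] $N$ is a Moutard transformation or one of the systems \eqref{Cl}.
\item[{\bf IIb.}] The two systems have a common characteristic first integral.
\item[{\bf III.}] $N$ is a Legendre duality, or it is generic in the sense of \cite{Hu20}.
\end{enumerate}
\end{theorem}

Section 8 of \cite{Hu19} poses five questions, {\bf a}--{\bf e}. Theorem \ref{A} answers {\bf e} and the first half of {\bf d}. The remaining answers are as follows.

\begin{theorem}\label{C}\
\begin{enumerate}[\bf a.]
\item All four types occur. Type III occurs for every combination of positive, negative and degenerate systems other than two degenerate ones. In particular, positive and negative systems can be related, by Type I and by Type III.
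\item There are special transformations relating two inequivalent positive systems, and two inequivalent negative ones.
\item For each of the combinations $(+,+)$, $(+,-)$, $(-,-)$, the special transformations depend on one function of four variables. The non-holonomic ones depend on functions of three variables, and no fewer.
\item The equation $z_{xy}=z$ is related to
\begin{equation}\label{V}
z_{xy}=(y+V(x))z,\qquad V(x)=(2x)^{-1/2}-(2x+1)^{-1/2},
\end{equation}
by a rank-$1$ B\"acklund transformation. No special one relates any open subsets of these two systems.
\end{enumerate}
\end{theorem}

In {\bf c}, generality is counted in Cartan's sense: we consider analytic germs at generic points and record only the functions of the largest number of variables. We do not obtain normal forms for all non-holonomic transformations of Types IIb and III.

Our structure equations specialize those of Clelland \cite{C02}, who classified the homogeneous transformations. The Type IIa calculation resembles those of McLaughlin and Scott \cite{MS} and Byrnes \cite{By}, who studied auto-B\"acklund transformations of equations given in a prescribed form. Zvyagin \cite{Zv} studied a class that he calls \emph{harmonic}. The name suggests the condition $k=-1$, but we know his work only through the account in \cite{C02}.

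\section{The Invariant of an Euler-Lagrange System}\label{inv}

We use two facts from \cite[Chapters 1 and 2]{BGG}. The first is that $(M,\I)$ is Euler-Lagrange if and only if $\theta$ can be scaled so that
\[
\Pi=\theta(\Omega_1-\Omega_2)
\]
is closed. Such a $\theta$ is called \emph{normalized}. It is unique up to a constant factor, and $\Pi$ is the Poincar\'e-Cartan form.

Take $\theta$ normalized, and choose the $\Omega_i$ to be annihilated by its Reeb field. Then $\ed\theta=\Omega_1+\Omega_2$, and $\ed\Pi=0$ gives
\begin{equation}\label{sigma}
\ed\Omega_1=-\ed\Omega_2=\theta\sigma
\end{equation}
for a unique $2$-form $\sigma$ annihilated by the Reeb field. Since $\Omega_i^2=0$, we have $\sigma\Omega_i=0$. The form $\sigma$ depends only on $\I$ and on the order of the indices. Define $K$ by
\[
\sigma^2=-2K\,\Omega_1\Omega_2.
\]
In the notation of \cite{Hu19}, $\sigma=V_3\omega^1\omega^3+V_4\omega^1\omega^4-V_1\omega^2\omega^3-V_2\omega^2\omega^4$ and $K=\det S_1$. The second fact is that $\sigma=0$ characterizes the wave equation $z_{xy}=0$.

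For the equation $z_{xy}=f(x,y,z)$, the form $\theta=\ed z-p\,\ed x-q\,\ed y$ is normalized, and
\begin{equation}\label{fG}
\Omega_1=\ed x(\ed p-f\,\ed y),\qquad \sigma=-f_z\,\ed x\,\ed y.
\end{equation}

\section{The Structure Equations}

Let $M$ be Euler-Lagrange, with $\theta$ normalized. Let $Y,\bar Y$ be the vector fields tangent to the fibers of $\pi,\bar\pi$, respectively, with $\bt(Y)=\theta(\bar Y)=1$. We extend forms on $D$ to $N$ by letting them annihilate $Y$ and $\bar Y$. \emph{The symbol $\equiv$ means equality on $D$.}

Let $\Theta_i$ be the extension of $\Omega_i|_D$, and let $E_i$ be the rank-$2$ bundle of its factors. The splitting $D^*=E_1\oplus E_2$ assigns bidegrees to forms on $D$. For a function $f$, we write $\ed f\equiv\ed_1f+\ed_2f$ accordingly. We also write $\sigma$ for the extension of $\sigma|_D$. It has bidegree $(1,1)$ and differs from $\pi^*\sigma$ by a multiple of $\theta$.

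Since $\Omega_i$ is decomposable and annihilates $Y$,
\[
\Omega_i=\Theta_i+\theta\gamma_i\quad(\gamma_i\in E_i),\qquad
\ed\theta=\Theta_1+\Theta_2+\theta\gamma,\qquad \gamma:=\gamma_1+\gamma_2.
\]
Substitution in \eqref{sigma} gives
\begin{equation}\label{dTh}
\ed\Theta_1+\gamma_1\Theta_2=\theta(\sigma+\ed\gamma_1+\gamma_1\gamma_2).
\end{equation}
Interchanging the indices $1,2$ and changing the sign of $\sigma$ gives a second such equation.

\begin{proof}[Proof of Theorem \ref{A}{\bf(A)}]
Multiply $\bt$ by a function on $N$ so that $\ed\bt\equiv\Theta_1-\Theta_2$. As $\bar Y$ is a Cauchy characteristic of $\lbb\bt\rbb$, we have $\ed\bt=\Theta_1-\Theta_2+\bt\nu$ for some $1$-form $\nu$. Differentiating and using \eqref{dTh},
\[
(\gamma_2+\nu)\Theta_1-(\gamma_1+\nu)\Theta_2\equiv0.
\]
Hence $\nu\equiv-\gamma$, and therefore
\[
\ed(\theta\bt)=\bt(\Theta_1+\Theta_2)-\Pi.
\]
So $\bar\Pi:=\bt(\Theta_1+\Theta_2)$ is closed. It annihilates $\bar Y$, and thus descends to $\bar M$.

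Write $\bt=f\bt'$, where $\bt'$ is a contact form on $\bar M$. Then $\bar\Pi=f^2\bt'(\bar\Omega_1'-\bar\Omega_2')$. Hence $f$ descends as well, and $\bt$ is a normalized contact form on $\bar M$.
\end{proof}

From now on, both systems are Euler-Lagrange and $\theta,\bt$ are normalized. We have $\bar\Omega_1=a\Theta_1+\bt\bar\gamma_1$ and $\bar\Omega_2=b\Theta_2+\bt\bar\gamma_2$, with $\bar\gamma_i\in E_i$. Since $\sigma$ and $\bar\sigma$ come from $M$ and $\bar M$,
\begin{equation}\label{Lie}
\L_Y\sigma\equiv0,\qquad \L_{\bar Y}\bar\sigma\equiv0.
\end{equation}
Put $\delta:=-\sigma-\gamma_1\gamma_2$.

\begin{Prop}\label{str}
We have $\bar\gamma_1=k\gamma_1$ and $\bar\gamma_2=\gamma_2/k$. There exist $\alpha,\rho_1\in E_1$ and $\beta,\rho_2\in E_2$ such that
\begin{gather}
\ed\log|a|=\alpha+a_0\theta+a_1\bt,\qquad \ed\log|b|=\beta+b_0\theta+b_1\bt,\label{dab}\\
\begin{split}
\ed\Theta_1&=-\gamma_1\Theta_2-a_0\theta\Theta_1+\theta\bt\rho_1,\\
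\ed\Theta_2&=-\gamma_2\Theta_1-b_0\theta\Theta_2+\theta\bt\rho_2,
\end{split}\label{dTheta}\\
\ed\gamma_1\equiv\delta-a_0\Theta_1,\qquad \ed\gamma_2\equiv-\delta-b_0\Theta_2,\label{dg}\\
\alpha\gamma_1=(a_0+ba_1)\Theta_1,\qquad \beta\gamma_2=(b_0+ab_1)\Theta_2,\label{ag}\\
\bar\sigma+\gamma_1\gamma_2=-k(\delta+\gamma_1\beta)=-k^{-1}(\delta+\alpha\gamma_2).\label{sbar}
\end{gather}
Define $m_i$ by $\gamma_i\rho_i=m_i\Theta_i$. If $a_0=a_1=b_0=b_1=0$, then
\begin{equation}\label{dgfull}
\begin{split}
\ed\gamma_1&=\delta+(\bt-b\theta)\rho_1+m_1\theta\bt,\\
\ed\gamma_2&=-\delta+(\bt-a\theta)\rho_2+m_2\theta\bt.
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
By symmetry, it suffices to treat the index $1$. The analogue of \eqref{dTh} for $\bar M$ is
\begin{equation}\label{dThbar}
\ed(a\Theta_1)+b\bar\gamma_1\Theta_2=\bt(\bar\sigma+\ed\bar\gamma_1+\bar\gamma_1\bar\gamma_2).
\end{equation}
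Restrict \eqref{dTh} and \eqref{dThbar} to $D$ and eliminate $\ed\Theta_1$. This gives
\[
\ed_2a\,\Theta_1+(b\bar\gamma_1-a\gamma_1)\Theta_2=0.
\]
The two terms have different bidegrees, so $\ed_2a=0$ and $\bar\gamma_1=k\gamma_1$.

Now $\ed\Theta_1+\gamma_1\Theta_2+a_0\theta\Theta_1$ is divisible by $\theta$, by \eqref{dTh}, and by $\bt$, by \eqref{dThbar}. This defines $\rho_1$, and $\Theta_1\ed\Theta_1=0$ shows that $\rho_1\in E_1$. The two equations become
\begin{align*}
\sigma+\ed\gamma_1+\gamma_1\gamma_2&=-a_0\Theta_1+\bt\rho_1\mod\theta,\\
\bar\sigma+\ed(k\gamma_1)+\gamma_1\gamma_2&=aa_1\Theta_1-a\theta\rho_1\mod\bt.
\end{align*}
On $D$, the first is \eqref{dg}. Since $\ed k\equiv k(\alpha-\beta)$, the $(2,0)$- and $(1,1)$-parts of the second are \eqref{ag} and \eqref{sbar}. When all $a_j,b_j$ vanish, the same two equations give every term of \eqref{dgfull} except the last. That term follows from $\ed(\gamma_1\Theta_1)=0$.
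\end{proof}

By \eqref{dTheta}, $N$ is holonomic if and only if $\rho_1=\rho_2=0$.

If $\gamma_1$ or $\gamma_2$ vanishes on an open set, then \eqref{dg} and \eqref{sbar} give $\delta=\sigma=\bar\sigma=0$ there, so both systems are the wave equation. We therefore assume that $\gamma_1\gamma_2\ne0$. More generally, by passing to an open dense subset, we assume that each quantity we examine is locally either identically zero or nowhere zero.

\begin{lemma}\label{linlemma}
If $a_0=a_1=b_0=b_1=0$, $\rho_1=\rho_2=0$ and $\delta\in\lbb\gamma_1\gamma_2\rbb$, then $N$ is equivalent to \eqref{Lin}.
\end{lemma}

\begin{proof}
By \eqref{dgfull}, $\gamma_1=g_1\ed x$ and $\gamma_2=g_2\ed y$, where the $g_i$ are functions of $x,y$. By \eqref{ag}, $a=a(x)$ and $b=b(y)$. By \eqref{dgfull} and \eqref{sbar}, the forms $\gamma$ and $k\gamma_1+\gamma_2/k$ are closed. Write them as $-\ed\phi$ and $-\ed\psi$. Then \eqref{phipsi} holds, and
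\[
\ed(e^{-\phi}\theta)=e^{-\phi}(\Theta_1+\Theta_2),\qquad
\ed(e^{-\psi}\bt)=e^{-\psi}(a\Theta_1+b\Theta_2).
\]
Both $2$-forms vanish modulo $\ed x,\ed y$. Hence
\[
e^{-\phi}\theta=\ed u-u_1\ed x-u_2\ed y,\qquad e^{-\psi}\bt=\ed v-v_1\ed x-v_2\ed y.
\]
Wedging their derivatives with $\ed y$ and with $\ed x$ shows that $v_1-ae^{\phi-\psi}u_1$ and $v_2-be^{\phi-\psi}u_2$ depend only on $x,y$. So $N$ is an inhomogeneous version of \eqref{Lin}. Since $a\ne b$, its compatibility condition is a linear hyperbolic equation, so it has a local solution. Subtracting this solution from $(u,v)$ gives \eqref{Lin}.
\end{proof}

\section{Non-special B\"acklund Transformations}

In this section $k\ne-1$, so that \eqref{sbar} can be solved for $\delta$:
\begin{equation}\label{delta}
(k^2-1)\delta=\alpha\gamma_2-k^2\gamma_1\beta.
\end{equation}

\begin{lemma}\label{key}
If $(a_0,a_1)\ne0$ or $(b_0,b_1)\ne0$, then $\sigma=\bar\sigma=0$.
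\end{lemma}

\begin{proof}
By symmetry, assume that $(A,B):=(a_0,ba_1)\ne0$. The identity $\ed\alpha\,\Theta_1=\alpha\,\ed\Theta_1$ shows that $\ed\alpha$ has no terms in $\theta E_2$ or $\bt E_2$. Differentiating \eqref{dab} then gives
\begin{equation}\label{d2}
\begin{gathered}
(\ed\alpha)^{1,1}=(\ed\beta)^{1,1}=0,\\
\ed_2A=A\gamma_2,\qquad \ed_2B=B(\beta+\gamma_2/k).
\end{gathered}
\end{equation}
Next, differentiate $\alpha\gamma_1=(A+B)\Theta_1$. The $(2,1)$-part is $-\alpha\delta=\ed_2(A+B)\,\Theta_1$. By \eqref{delta} and \eqref{d2}, this says that
\begin{equation}\label{star}
k(k^2A+B)\,\beta=(k^2-1)(kA+B)\,\gamma_2.
\end{equation}
The two coefficients cannot both vanish, so $\beta\gamma_2=0$. In the same way, $(b_0,b_1)\ne0$ would imply $\alpha\gamma_1=0$.

\vskip 1mm
\emph{Case 1: $A+B=0$.} Here \eqref{star} reads $\beta=(1-1/k)\gamma_2$. Then $(\ed\beta)^{1,1}=0$ gives $\alpha\gamma_2=(k-1)\delta$. Substituting both relations in \eqref{delta}, we get $\delta=-\gamma_1\gamma_2$. Thus $\sigma=0$, and $\bar\sigma=0$ by \eqref{sbar}.

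\vskip 1mm
\emph{Case 2: $A+B\ne0$.} We show that this is impossible. Now $\alpha\gamma_1\ne0$, so $b_0=b_1=0$ and $\beta$ is closed.

If $\beta=0$, then $kA+B=0$ by \eqref{star}. Applying $\ed_2$ gives $kA+B/k=0$, whence $A=B=0$. So $\beta\ne0$, and we may write $\gamma_2=t\beta$. By \eqref{dg} and \eqref{delta},
\[
\ed t\equiv\tau+t'\beta,\qquad \tau\in E_1,\qquad (k^2-1)\tau=k^2\gamma_1-t\alpha,\qquad \delta=\beta\tau,
\]
for some function $t'$. In particular, $\tau$ and $\alpha$ are independent. Since $\ed_1k=k\alpha$, the function $t$ is not a function of $k$ on any open set.

We use a prime for the coefficient of $\beta$: we write $\ed_2f=f'\beta$ for functions and $(\ed\xi)^{1,1}=\beta\xi'$ for $\xi\in E_1$. Then $k'=-k$, $\alpha'=0$ and $\gamma_1'=\tau$. Also, $\ed^2t=0$ gives $\tau'=\ed_1(t')$. Differentiating the formula for $\tau$, we obtain
\begin{equation}\label{tprime}
(k^2-1)\,\ed_1(t')=(k^2+2)\tau-(2t+t')\alpha.
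\end{equation}

We now compute $t'$ in another way. With $S=(k^2-1)t$, equation \eqref{star} becomes
\[
B(k-S)=kA(S-k^2).
\]
We may assume that $S\ne k,k^2$, and then $AB\ne0$. Take the logarithmic derivative, using $A'=tA$ and $B'=(1+t/k)B$. The result is
\[
\frac{k(1-k)\,S'}{(S-k)(S-k^2)}=\frac{S}{k(k+1)}-2+\frac{2k^2}{S-k^2}-\frac{k}{S-k}.
\]
Hence $t'=T(k,t)$, where $T$ is a cubic polynomial in $t$ whose leading coefficient does not vanish. The $\tau$-component of \eqref{tprime} is
\[
T_t(k,t)=\frac{k^2+2}{k^2-1}.
\]
Applying $\ed_1$ twice, modulo $\alpha$, yields $T_{ttt}=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\bf(B)}]
Suppose that $k\ne-1$ and that $\sigma,\bar\sigma$ are not both zero. By Lemma \ref{key}, all $a_j,b_j$ vanish. By \eqref{ag}, $\alpha\in\lbb\gamma_1\rbb$ and $\beta\in\lbb\gamma_2\rbb$. Equations \eqref{sbar} and \eqref{delta} give
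\[
-\sigma=\gamma_1\gamma_2+\frac{\alpha\gamma_2-k^2\gamma_1\beta}{k^2-1},\qquad
-\bar\sigma=\gamma_1\gamma_2+\frac{k(\alpha\gamma_2-\gamma_1\beta)}{k^2-1}.
\]
Both forms are multiples of $\gamma_1\gamma_2$. By \eqref{dgfull},
\begin{equation}\label{Lg}
\L_Y\gamma_i\equiv\rho_i,\qquad \L_{\bar Y}\gamma_1\equiv-b\rho_1,\qquad \L_{\bar Y}\gamma_2\equiv-a\rho_2.
\end{equation}
Applying \eqref{Lie} to whichever of $\sigma,\bar\sigma$ is nonzero, we find that $\rho_i\in\lbb\gamma_i\rbb$ for $i=1,2$.

By \eqref{dgfull}, each $\gamma_i$ is therefore integrable. Write
\[
\gamma_1=g_1\ed x,\quad \gamma_2=g_2\ed y,\quad \alpha=(k^2-1)P\,\ed x,\quad \beta=(k^2-1)Q\,\ed y.
\]
Here $k,P,Q$ are functions of $x,y$. By \eqref{Lg}, $\bar Yg_1=-b\,Yg_1$ and $\bar Yg_2=-a\,Yg_2$. So \eqref{Lie} becomes
\begin{align*}
(g_2-k^2Q)\,Yg_1+(g_1+P)\,Yg_2&=0,\\
(g_2-kQ)\,Yg_1+k(g_1+kP)\,Yg_2&=0.
\end{align*}
If exactly one of $Yg_1,Yg_2$ is nonzero, these equations force $g_2=0$ or $g_1=0$, which is excluded.

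If both are nonzero, then $x,y,g_1,g_2$ are independent functions, because $a\ne b$. But the determinant of the system must vanish, and it is a polynomial in $g_1,g_2$ with leading term $(k-1)g_1g_2$. This is also impossible.

Hence $\rho_1=\rho_2=0$, and Lemma \ref{linlemma} applies. The last assertion of Theorem \ref{A} follows, since $\{k\ne-1\}$ is open.
\end{proof}

\section{Special B\"acklund Transformations}\label{special}

By the proof of Theorem \ref{A}{\bf(A)}, we may now take $a=1$ and $b=-1$. Then \eqref{dgfull} holds, and
\begin{equation}\label{ss}
\sigma=-\delta-\gamma_1\gamma_2,\qquad \bar\sigma=\delta-\gamma_1\gamma_2.
\end{equation}
The indices can still be interchanged, if the sign of $\bt$ is changed too.

Choose $\omega^1=\gamma_1$, $\omega^3=\gamma_2$, $\Theta_1=\omega^1\omega^2$ and $\Theta_2=\omega^3\omega^4$. Write $\delta=\sum\delta_{ir}\omega^i\omega^r$ with $i=1,2$ and $r=3,4$, and put $\Delta=\delta_{13}\delta_{24}-\delta_{14}\delta_{23}$. Since $\bar\Omega_1\bar\Omega_2\equiv-\Theta_1\Theta_2$,
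\begin{equation}\label{KK}
K=\delta_{24}+\Delta,\qquad \bar K=\delta_{24}-\Delta.
\end{equation}
Up to nonzero factors, the functions $V_1,V_2,V_4$ on a $1$-refined lifting of \cite{Hu19} are $\delta_{23},\delta_{24},\delta_{14}$. The types are thus as follows. Type III means $\delta_{24}\ne0$. When $\delta_{24}=0$, the type is I, IIb or IIa according as two, one or none of $\delta_{14},\delta_{23}$ are nonzero.

\subsection{Legendre Dualities}

\begin{Prop}\label{hol}
The holonomic special transformations between Euler-Lagrange systems are locally the Legendre dualities.
\end{Prop}

\begin{proof}
If $\rho_1=\rho_2=0$, then $\gamma=-\ed\phi$ by \eqref{dgfull}. Put $\theta_0=e^{-\phi}\theta$ and $\bt_0=e^{\phi}\bt$. The closed forms
\begin{equation}\label{Phi}
\Phi:=\ed\theta_0=e^{-\phi}(\Theta_1+\Theta_2),\qquad \bar\Phi:=\ed\bt_0=e^{\phi}(\Theta_1-\Theta_2)
\end{equation}
descend to the $4$-dimensional leaf space $X$ of $Y,\bar Y$. They satisfy
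\begin{equation}\label{Phi2}
\Phi\bar\Phi=0,\qquad \bar\Phi^2=-e^{4\phi}\Phi^2\ne0.
\end{equation}
Conversely, let $\Phi,\bar\Phi$ be closed $2$-forms on a $4$-manifold $X$ satisfying \eqref{Phi2}. Take primitives on $X$, and add $\ed u$ and $\ed v$ to them to get $\theta_0,\bt_0$. This defines a holonomic special transformation, with closed forms $\Pi=\theta_0\bar\Phi$ and $\bar\Pi=\bt_0\Phi$. Its forms $\Theta_i$ are given by \eqref{Phi}, and $\gamma=-\ed\phi$.

It remains to find coordinates. The system $\Phi=\bar\Phi=0$ for surfaces in $X$ is strictly hyperbolic. Foliate a suitable hypersurface by non-characteristic curves, and solve the Cauchy problem along each curve. This foliates $X$ by integral surfaces, with first integrals $x,y$. Since $\Phi,\bar\Phi$ vanish on the leaves,
\[
\theta_0=\ed u-p\,\ed x-q\,\ed y,\qquad \bt_0=\ed v-\bar p\,\ed x-\bar q\,\ed y,
\]
where $(x,y,p,q)$ are coordinates on $X$. Now $\Phi\bar\Phi=0$ means $\bar p_p+\bar q_q=0$. Hence $\bar p=L_q$ and $\bar q=-L_p$ for some $L$, and \eqref{Phi2} gives $L_{pp}L_{qq}-L_{pq}^2=-e^{4\phi}$.
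\end{proof}

\subsection{Types I, IIb and III}
Put $P=\theta+\bt$ and $Q=\theta-\bt$. Then
\begin{equation}\label{PQ}
\begin{gathered}
\ed P=2\Theta_1+Q\gamma,\qquad \ed Q=2\Theta_2+P\gamma,\\
\ed\gamma=P\rho_1-Q\rho_2+(m_1+m_2)\theta\bt.
\end{gathered}
\end{equation}

\begin{lemma}\label{four}
The following hold on open sets, also with the indices interchanged.
\begin{enumerate}[\quad\rm(i)]
\item If $\rho_1=0$, then $\rho_2=0$.
\item If $\rho_1\ne0$ and $m_1=0$, then $\delta\gamma_1=0$.
\item If $\delta\gamma_2=0$, then $m_2=0$ and $\gamma_2$ is integrable.
\item If $\delta_{24}=0$, then $m_1\delta_{14}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\ed^2\gamma=0$, the $(1,1)$-part of the coefficient of $P$ gives $(\ed\rho_1)^{1,1}=-\gamma_1\rho_2$. This proves (i). The $(2,1)$-part of the derivative of $\gamma_1\rho_1=m_1\Theta_1$ is then $\delta\rho_1=\ed_2m_1\,\Theta_1$. This proves (ii).

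Let $Z=(Y+\bar Y)/2$. By \eqref{Lie}, \eqref{Lg} and \eqref{ss},
\[
\L_Z\gamma_1\equiv\rho_1,\qquad \L_Z\gamma_2\equiv0,\qquad \L_Z\delta\equiv-\gamma_1\rho_2.
\]
Applying $\L_Z$ to $\delta\gamma_2=0$ gives $m_2=0$, and then $\gamma_2\,\ed\gamma_2=0$ by \eqref{dgfull}. This is (iii). Applying $\L_Z$ to $\delta\gamma_1\gamma_2=0$ gives $\delta\rho_1\gamma_2=0$, which is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for Types I, IIb and III]
In Type I, (iv) gives $m_1=0$. Since $\delta\gamma_1\ne0$, (ii) and (i) show that $N$ is holonomic. Moreover, $\delta_{24}=0$ says that $\lbb\gamma_1,\gamma_2\rbb$ is Frobenius. Its leaves in $X$ are integral surfaces on which $\phi$ is constant. We use this foliation in the proof of Proposition \ref{hol}, and obtain $\phi=\phi(x,y)$.

In Type IIb, we may assume that $\delta\gamma_2=0$. By (iii), $\gamma_2=g\,\ed y$. The function $y$ is annihilated by $Y$ and $\bar Y$, so it descends to both systems. Its differential lies in the second characteristic system of each.

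In Type III, suppose that $N$ is not holonomic. Then (i) and (ii) give $m_1m_2\ne0$. By \cite[Lemma 5.1 and its proof]{Hu20}, \emph{generic} means that the map $\xi\mapsto(\ed\xi\bmod E_i)$ is injective on $E_i$ for $i=1,2$. For $\xi\in E_1$ we have
\[
\ed\xi\,\Theta_1=-\xi\gamma_1\Theta_2+\theta\bt\,\xi\rho_1,
\]
and similarly for $E_2$. So genericity is exactly the condition $m_1m_2\ne0$.
\end{proof}

\subsection{Type IIa}

\begin{proof}[Proof of Theorem \ref{B} for Type IIa]
If $N$ is holonomic, then Lemma \ref{linlemma} shows that it is a Moutard transformation. Otherwise, $\rho_1$ and $\rho_2$ are both nonzero.

By Lemma \ref{four}(iii), $\gamma_1=g_1\ed x$ and $\gamma_2=g_2\ed y$. Then $\ed P$ and $\ed Q$ vanish modulo $\ed x,\ed y$, so
\[
P=\ed s-s_1\ed x-G\,\ed y,\qquad Q=\ed t-F\,\ed x-t_2\ed y.
\]
Wedge the formula for $\ed P$ in \eqref{PQ} with $\ed x$, and that for $\ed Q$ with $\ed y$. We find that $G=G(x,y,t)$ and $F=F(x,y,s)$, with $G_t=-g_2$ and $F_s=-g_1$. Thus $N$ is the system
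\[
t_x=F(x,y,s),\qquad s_y=G(x,y,t),\qquad s=u+v,\quad t=u-v.
\]
Also, $\rho_1=-F_{ss}\ed x$ and $\rho_2=G_{tt}\ed y$, so $F_sG_tF_{ss}G_{tt}\ne0$. The relation $\ed\gamma\equiv0$ reads
\begin{equation}\label{fe}
F_{sy}+F_{ss}G=G_{tx}+G_{tt}F.
\end{equation}

Applying $\partial_s\partial_t$ gives $F_{sss}/F_s=G_{ttt}/G_t$. Hence
\[
F_{ss}=cF+A,\qquad G_{tt}=cG+B
\]
for some functions $c,A,B$ of $x,y$. Then \eqref{fe} separates:
\[
F_{sy}-BF=G_{tx}-AG=C(x,y).
\]
Differentiating $F_{sy}=BF+C$ twice in $s$, we get $c_yF_s=AB-cC$. As $F_{ss}\ne0$, it follows that $c_y=0$ and $AB=cC$. Likewise $c_x=0$. The constant $c$ is nonzero, since otherwise $F_{ss}G_{tt}=AB=0$.

Adding functions of $x,y$ to $s$ and $t$, we arrange that $A=B=0$. Then $C=0$, so $F=F(x,s)$ and $G=G(y,t)$. A constant scaling of $s,t$ makes $c=\pm1$. On an open dense set we now have
\[
F=f(x)F_0(s+s_0(x)),\qquad G=g(y)G_0(t+t_0(y)),
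\]
with $F_0,G_0$ as in \eqref{Cl}. Translating $s,t$ by $s_0,t_0$ and reparametrizing $x,y$ gives \eqref{Cl}.
\end{proof}

\section{New Examples}

In this section we prove Theorem \ref{C}. For a Legendre duality, $\gamma_1$ and $\gamma_2$ are the components of $-\ed\phi$, and $\delta=\ed\gamma_1$. The invariants are then given by \eqref{ss}.

\subsection{Positive and Negative Systems}\label{psys}
Fix $n\ne0$ and $\epsilon=\pm1$. On $p>0$, let $F'(p)=p^{2n}$. Consider the Legendre duality
\[
v_x=u_y+\epsilon xy,\qquad v_y=F(u_x).
\]
With $\eta=\ed q+\epsilon x\,\ed y$, we have $\Phi=\ed x\,\ed p+\ed y\,\eta$ and $\bar\Phi=\ed x\,\eta+p^{2n}\ed y\,\ed p$. So $e^{2\phi}=p^n$, and
\begin{align*}
\Theta_{1,2}&=\tfrac12p^{-n/2}(\ed x\pm p^n\ed y)(p^n\ed p\pm\eta),\\
\gamma_{1,2}&=-\tfrac n4p^{-n-1}(p^n\ed p\pm\eta).
\end{align*}
It follows that $\gamma_1\gamma_2=-\frac{n^2}{8}p^{-n-2}\ed p\,\eta$, and
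\begin{align*}
\sigma&=-\tfrac{n(n+2)}8p^{-n-2}\ed p\,\eta+\tfrac{\epsilon n}4p^{-n-1}\ed x\,\ed y,\\
\bar\sigma&=\tfrac{n(3n+2)}8p^{-n-2}\ed p\,\eta-\tfrac{\epsilon n}4p^{-n-1}\ed x\,\ed y.
\end{align*}
Since $\Theta_1\Theta_2=-p^n\ed x\,\ed y\,\ed p\,\eta$, we obtain
\[
K=-\frac{\epsilon n^2(n+2)}{32\,p^{3n+3}},\qquad \bar K=\frac{\epsilon n^2(3n+2)}{32\,p^{3n+3}}.
\]
As $K+\bar K\ne0$, all these transformations have Type III, by \eqref{KK}. The signs of $(K,\bar K)$ are as follows.
\[
\begin{array}{c|ccc}
n&1/2&-3/2&-2\\\hline
\text{signs}&(-\epsilon,\epsilon)&(-\epsilon,-\epsilon)&(0,-\epsilon)
\end{array}
\]

For a nondegenerate system, define $J$ on the contact planes by
\[
\ed_1\log|K|\;\ed_2\log|K|\;\sigma=J\sigma^2.
\]
It is unchanged by a constant scaling of $\theta$ and by an interchange of the indices. So it is a contact invariant. For $n=-3/2$, we have $\ed\log|K|=\ed\log|\bar K|=2\gamma$, which gives $J=-6$ and $\bar J=-6/5$. The two systems are therefore nowhere locally equivalent. This proves part {\bf b}.

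To finish part {\bf a}, we exhibit the other types. Type IIa is realized by \eqref{Cl}. The two Lagrangians below have Hessian determinant $-x^2$, so $\gamma=-\ed x/(2x)$. Its components lie along the null covectors of the Hessian.
\begin{itemize}
\item For $L=x\bigl(p^2/(2q)-q^3/6\bigr)$, we have, up to order,
\[
\gamma_{1,2}=\mp\frac{\ed y+(p/q\pm q)\,\ed x}{4xq}.
\]
Then $\delta\gamma_1\gamma_2=0$ and $\delta^2\ne0$. This is Type I.
\item For $L=x(pq+p^3)$, we have, up to order,
\[
\gamma_1=-\frac{\ed x-3p\,\ed y}{2x},\qquad \gamma_2=-\frac{3p\,\ed y}{2x}.
\]
Then $\delta\gamma_2=0$ and $\delta\gamma_1\ne0$. This is Type IIb.
\end{itemize}

\begin{remark}
Add $cu_x$ and $cu_y$ to the right-hand sides of \eqref{Leg}, where $c$ is a constant with $0<c^2\ne e^{4\phi}$. The result is a non-special transformation. By Theorem \ref{A}, it relates each of the nondegenerate systems above to a system that is not Euler-Lagrange.
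\end{remark}

\subsection{A Non-holonomic Family}\label{nonhol}
The next construction was suggested by Poisson-Lie duality \cite{KS}. Let $\eta^1,\eta^2$ be independent contact forms on a $3$-manifold $W$. Assume that they define the same orientation and that $\eta^1\eta^2=\ed\kappa$. On $N=W\times\{(s,t,u):s,t>0\}$, put $v=u+st$ and
\[
\theta_0=\ed u+\kappa-s\eta^1,\qquad \bt_0=\ed v+\kappa+t\eta^2.
\]
These are contact forms on $M=W\times\{(s,u)\}$ and $\bar M=W\times\{(t,v)\}$.

Let $\Phi=\ed\theta_0$ and $\Psi=\ed(\eta^2/s)$. Then
\[
\Phi\Psi=s^{-1}\ed s\,\ed(\eta^1\eta^2)=0,\quad \Phi^2=2s\,\ed s\,\eta^1\ed\eta^1,\quad \Psi^2=-2s^{-3}\ed s\,\eta^2\ed\eta^2.
\]
So $(\Phi,\Psi)$ satisfies \eqref{Phi2}, and $\theta_0,\Phi,\Psi$ generate a hyperbolic Euler-Lagrange system on $M$. The substitution $(\eta^1,\eta^2,s)\mapsto(\eta^2,-\eta^1,-t)$ gives one on $\bar M$, generated by $\bt_0$, $\ed\bt_0$ and $\bar\Psi=\ed(\eta^1/t)$.

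On $D$ we have $t(\ed s+\eta^2)+s(\ed t+\eta^1)=0$. Hence
\[
\ed\bt_0\equiv st\,\Psi,\qquad \bar\Psi\equiv-\Phi/(st),
\]
and $N$ is a special B\"acklund transformation. Its fiber directions $\partial_t$ and $\partial_s-t\partial_u$ have bracket $-\partial_u$. So it is not holonomic.

For example, let $W$ be the orthonormal frame bundle of a surface of Gauss curvature $R$. Then $\ed\eta^1=\eta^2\mu$, $\ed\eta^2=-\eta^1\mu$ and $\ed\mu=R\eta^1\eta^2$. To find $K$, we use the Legendre duality defined by $(\Phi,\Psi)$. For that duality, $e^{\phi}=1/s$ and
\[
\Theta_{1,2}=-\frac{(\ed s+\eta^2\mp s\mu)(\eta^1\pm\eta^2)}{2s},\qquad
\gamma_{1,2}=\frac{\ed s\mp(s\mu+\eta^1)}{2s}.
\]
Thus
\[
-\sigma=-\frac R2\eta^1\eta^2+\frac{\ed s\,\eta^1}{s^2}+\frac{(\ed s-\eta^2)\mu}{2s},\qquad K=\frac R4+\frac1{2s^2}.
\]
By symmetry, $\bar K$ has the sign of $R/4+1/(2t^2)$. When $R<0$, each of $(+,+)$, $(+,-)$ and $(-,-)$ occurs on an open subset of $N$. The case $R=0$ recovers the equation of the cohomogeneity-$1$ example in \cite{Hu20}.

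\begin{proof}[Proof of Theorem \ref{C}{\bf c}]
The signs of $K$ and $\bar K$ are open conditions on a finite jet of $L$. By Section \ref{psys}, each of the three combinations is therefore realized by an open set of Lagrangians $L(x,y,p,q)$.

By the proof of Proposition \ref{hol}, $L$ is recovered from the transformation once we choose the Cauchy data of the foliation, together with some functions of $x,y$ and some constants. These choices involve at most three variables. So the holonomic transformations depend on one function of four variables.

By Theorem \ref{B} and \eqref{KK}, the non-holonomic ones are generic. By \cite[Theorem 5.2]{Hu20}, a generic rank-$1$ B\"acklund transformation is locally determined by at most six functions of three variables.

It remains to show that three variables are needed. In the family above, we can arrange locally that
\[
\kappa=x\,\ed y,\qquad \eta^1=\ed x+\xi\,\ed y,\qquad \eta^2=\ed y+f(x,y,\xi)\,\eta^1.
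\]
The function $f$ is arbitrary, subject to $f_\xi<f^2$. Perturbing the case $R<0$ preserves the three sign combinations.

The transformation determines $W$, as the leaf space of $Y,\bar Y,[Y,\bar Y]$. It also determines $\lbb\eta^1\rbb$. Indeed, $\partial_s$ spans the intersection of $\ker\theta_0$ with the fibers of $M\to W$, and $\lbb\eta^1\rbb$ consists of the forms in $\lbb\theta_0,\iota_{\partial_s}\ed\theta_0\rbb$ that vanish on those fibers. Similarly, it determines $\lbb\eta^2\rbb$. Thus it determines $f$ up to a change of the two coordinates $x,y$.
\end{proof}

\subsection{A Pair with No Special Transformation}

\begin{proof}[Proof of Theorem \ref{C}{\bf d}]
For $x,y>0$, take
\[
a=\sqrt{\frac{2x+1}{2x}},\qquad b=1,\qquad \phi=y\sqrt{2x+1}-\log\sqrt{2x+1},
\]
and let $\psi=y\sqrt{2x}+\psi_0(x)$ with $\psi_0'=-\bigl(2x(2x+1)\bigr)^{-1/2}$. Then \eqref{phipsi} holds, and \eqref{pot} gives $\lambda=y$ and $\bar\lambda=y+V(x)$. The first equation becomes $z_{xy}=z$ when $y^2/2$ is used as a coordinate. This proves existence.

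Now suppose that a special transformation relates open subsets of $M:z_{xy}=z$ and of the system $\bar M$ given by \eqref{V}. By \eqref{fG}, we may assume that $\sigma,\bar\sigma\ne0$, and $K=\bar K=0$. By \eqref{KK}, the type is IIa or IIb.

\vskip 1mm
{\bf Step 1: Type IIb is impossible.} Let $x,y,z,p,q$ be the standard coordinates on $M$. By symmetry, assume that $\ed x$ lies in the first characteristic system and that $\delta\gamma_2=0$. Let $\bar x$ be the independent variable on $\bar M$ whose differential lies in its first characteristic system.

By \eqref{ss}, $\sigma$ and $\bar\sigma$ are independent and divisible by $\gamma_2$. So $\ed x$ and $\ed\bar x$ are independent on $D$. Hence
\[
\ed\bar x\equiv H(h\,\ed x+\ed p-z\,\ed y)
\]
for some functions $h$ and $H\ne0$. The $(1,1)$-part of $\ed^2\bar x=0$ gives $\ed_2H=0$ and $\ed_2h=-p\,\ed y$.

The operator $\ed_2$ differentiates along the lifts to $D$ of $\partial_q$ and $\partial_y+q\partial_z+z\partial_p$. The only functions on $M$ annihilated by these two fields are the functions of $x$. Since $\ed_2\bar x=0$, we may therefore assume that $Y\bar x\ne0$. In the coordinates $(x,y,z,p,q,\bar x)$, we get
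\[
h_q=0,\qquad h_y+qh_z+zh_p=-p.
\]
These imply, in turn, $h_z=0$, $h_p=0$ and $h_y=-p$, which is absurd.

\vskip 1mm
{\bf Step 2: reduction to a functional equation.} On $M$, the form $\sigma$ is closed and nonzero. By \eqref{fG}, this fails for all the equations related by \eqref{Cl}. So Theorem \ref{B} shows that $N$ is a Moutard transformation.

We write it in the coordinates $x,y$ of \eqref{V}. Comparing the forms $\sigma,\bar\sigma$ with \eqref{fG} gives $\bar\lambda=y+V(x)$ and $\lambda=f(x)g'(y)\ne0$ for some $f,g$. Put $A=2\phi_x$ and $B=2\phi_y$, for the function $\phi$ of this Moutard transformation. By \eqref{pot},
\begin{equation}\label{AB}
A_y=B_x=fg'-y-V,\qquad AB=2A_y+4(y+V).
\end{equation}
Thus $A=fg-y^2/2-Vy+h(x)$ for some $h$, and we may assume that $A\ne0$. Eliminating $B$, we find
\[
g'\,(fA^2+2fA_x-2f'A)=(y+V)(A^2-2A_x)+2V'A.
\]
For fixed $x$, the coefficient of $g'$ and the right-hand side are polynomials in $y,g$. Both are quadratic in $g$, with leading coefficients $f^3$ and $(y+V)f^2$.

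Take two values of $x$ at which $V$ differs, and eliminate $g'$. The result is a polynomial relation between $y$ and $g$, with nonzero $g^4$-coefficient. Hence $g$ is algebraic on a subinterval. By \eqref{AB}, each of $A,B$ is a finite sum of products of a smooth function of $x$ and an element of the field $\mathbb C(y,g)$.

\vskip 1mm
{\bf Step 3: expansion at infinity.} Embed this field in the field of Puiseux series in $1/y$. Let $\deg$ denote the leading exponent of $y$. We shrink the $x$-interval so that the leading coefficients of $A$ and $B$ do not vanish.

If $\deg A>1$, then $\deg B\ge\deg B_x=\deg A-1$. Hence $\deg(AB)\ge2\deg A-1$, which contradicts the second equation in \eqref{AB}.

So $\deg A\le1$. The coefficient of $y^2$ in $A$ then shows that $f$ is constant. Up to terms of lower degree,
\[
A=(c-V)y,\qquad B=\frac4{c-V}
\]
for some constant $c$. Now $B_x=A_y$ gives $\bigl(4/(c-V)\bigr)'=c-V$. Integrating,
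\[
(V-c)^2(8x+c')=16
\]
for some constant $c'$. By analyticity, this holds for all $x>0$. But $V=O(x^{-3/2})$ as $x\to\infty$, so the left-hand side is unbounded if $c\ne0$ and tends to zero if $c=0$. This contradiction completes the proof.
\end{proof}

\section{Open Questions}

Apart from transformations of the wave equation to itself, the only rank-$1$ B\"acklund transformations between hyperbolic Euler-Lagrange systems left without a normal form are the non-holonomic ones of Types IIb and III.
\begin{enumerate}[\bf a.]
\item Do these two classes have explicit normal forms?
\item Non-holonomic transformations between nondegenerate systems depend on between one and six functions of three variables. Is the exact number one?
\item Do the generic transformations whose two systems share no first integral of $Y,\bar Y$ form a finite-dimensional family?
\end{enumerate}

\begin{thebibliography}{BGG03}

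\bibitem[BGG03]{BGG} R. Bryant, P. Griffiths and D. Grossman, \emph{Exterior Differential Systems and Euler-Lagrange Partial Differential Equations}, University of Chicago Press, 2003.

\bibitem[Byr76]{By} S. G. Byrnes, \emph{B\"acklund transformations and the equation $z_{xy}=F(x,y,z)$}, J. Math. Phys. 17 (1976).

\bibitem[Cle02]{C02} J. N. Clelland, \emph{Homogeneous B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, 2002; arXiv:math/0111208.

\bibitem[Haa28]{Haar} A. Haar, \emph{\"Uber adjungierte Variationsprobleme und adjungierte Extremalfl\"achen}, Math. Ann. 100 (1928).

\bibitem[Hu19]{Hu19} Y. Hu, \emph{Geometry of B\"acklund transformations II: Monge-Amp\`ere invariants}, arXiv:1904.02827.

\bibitem[Hu20]{Hu20} Y. Hu, \emph{Geometry of B\"acklund transformations I: Generality}, Trans. Amer. Math. Soc. 373 (2020), 1181--1210.

\bibitem[KS95]{KS} C. Klim\v{c}\'ik and P. \v{S}evera, \emph{Dual non-Abelian duality and the Drinfeld double}, Phys. Lett. B 351 (1995).

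\bibitem[MS73]{MS} D. W. McLaughlin and A. C. Scott, \emph{A restricted B\"acklund transformation}, J. Math. Phys. 14 (1973).

\bibitem[Zvy81]{Zv} M. Yu. Zvyagin, \emph{Classification of B\"acklund transformations of second-order partial differential equations}, Math. Notes 29 (1981), 422--429.

\end{thebibliography}

\end{document}
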